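\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\CFc}{\mathrm{CF}_{\mathrm{c}}}
\newcommand{\CFg}{\mathrm{CF}_{\mathrm{c},\gamma}}
\newcommand{\EF}{\mathcal{E}\hspace{-0.1em}\mathcal{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rad}{\mathcal{R}}
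\newcommand{\K}{\mathcal{K}}
\newcommand{\udc}{\,\lceil\mathrm{d}\chi\rceil}
\newcommand{\ldc}{\,\lfloor\mathrm{d}\chi\rfloor}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}

\title{Euler--Fourier reconstruction by half-open slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Lebovici's theorem that an explicit formula recovers a compactly supported $\gamma$-constructible function from its Euler--Fourier transform. Such a function is right-continuous on every line directed by a vector of $-\gamma$, so its Euler integral over suitable half-open slabs is zero. This identity replaces both the convolution characterization of $\gamma$-constructibility and the support theorem for the Radon transform used in the original proof. Only the basic rules of Euler integration and Dirichlet's integral are quoted. We also obtain Lebovici's index-theoretic formula by one change of variable, without assuming that the primitive of the kernel is subanalytic.
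\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The Euler characteristic is additive, and the work of O.~Viro \cite{V88} and P.~Schapira \cite{S91} makes it into a theory of integration for constructible functions. A compactly supported constructible function $\phi$ on a vector space is determined by its Euler integrals $\xi_*\phi(t)$ over the hyperplanes $\{\xi=t\}$. This is Schapira's Radon inversion theorem \cite{S95}, proved for a smaller class of functions by A.~Khovanskii and A.~Pukhlikov \cite{KP93}, and it underlies injectivity results in topological data analysis \cite{GLM18,CMT22}. Building on \cite{GR11,BB12}, V.~Lebovici \cite{L22} defined \emph{hybrid transforms}, which integrate $\xi_*\phi(t)$ against a kernel for the Lebesgue measure $\mathrm{d}t$. This second integration forgets the values of $\xi_*\phi$ at its discontinuities, and Radon inversion needs those values. Lebovici's reconstruction theorem \cite[Thm.~6.5]{L22} shows that the Euler--Fourier transform still has a left inverse on functions that are $\gamma$-constructible for a cone $\gamma$.

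The difficulty is to recover the forgotten values. The proof in \cite{L22}, the only one known to us, does so in two stages. When $\xi$ has constant sign on $\gamma$, one-sided continuity of $\xi_*\phi$ is deduced from the compatibility of pushforward with convolution and from the characterization $\phi=\phi\star\one_{-\gamma}$, which belongs to Schapira's theory of constructibility up to infinity \cite[Prop.~4.18]{S21}. For the other $\xi$, a support theorem \cite[Prop.~6.2]{L22} gives $\xi_*\phi=0$. It is proved by decomposing $\phi$, showing that the cone and the pieces keep their properties when cut by a hyperplane, and applying the first stage inside that hyperplane.

\medskip

In this article, both stages are replaced by a single identity. If $\xi(v)>0$ for some $v\in-\gamma$, and $\varepsilon>0$ is small, then
\[
 \xi_*\phi(t)-\xi_*\phi(t^+)=\int_{\{t\le \xi<t+\varepsilon\}}\phi\dd\chi=0 .
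\]
The first equality comes from cutting the slab into hyperplanes. The second comes from cutting it into lines parallel to $v$, on which the integrand is a combination of indicators of half-open intervals. So a positive value of $\xi$ on $-\gamma$ makes $\xi_*\phi$ right-continuous, and a negative value makes it left-continuous. If both signs occur, then $\xi_*\phi$ is continuous, hence zero. We use no convolution, no function with non-compact support, and no property of the cone except that it has an interior point.

The ingredients are classical. Computing Euler characteristics from one-sided jumps goes back to H.~Hadwiger \cite{H55}; see \cite[Chap.~5]{KR97}. The vanishing of $\chi$ on half-open intervals is used after pushforward to $\R$ in \cite[Lem.~6.4]{L22}, and by M.~Ji and K.~Meng \cite[Thm.~3.1]{JM23} to prove that Euler characteristics of sublevel sets are right-continuous. What we add is to use it along lines \emph{before} pushing forward. The plan of inverting first the Fourier transform and then the Radon transform is Lebovici's, and the double count for the latter is Schapira's. Both steps are written out in full.

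\paragraph{Outline.}
\begin{itemize}[leftmargin=4em]
\item[Sec.~\ref{sec:prelim}.] We list the rules of Euler calculus that we use, and show that $\gamma$-constructible functions are right-continuous along lines and have zero integral.
\item[Sec.~\ref{sec:reconstruction}.] We prove the reconstruction formula (Theorem~\ref{thm:main}).
\item[Sec.~\ref{sec:index}.] Independently, we prove the other theorem of \cite{L22}, the index-theoretic formula for sublevel-sets transforms (Theorem~\ref{thm:index}). A substitution in the definition of the continuous Euler integral replaces the expansions over critical values of \cite[Lem.~8.4, Rk.~8.5]{L22}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\begin{enumerate}
\item We fix a real vector space $\V$ of finite dimension $n\ge1$, with dual $\V^*$.
\item We fix a cone $\gamma\subseteq\V$ with non-empty interior. In \cite{L22} it is also required to be closed, convex, proper and subanalytic. We put $\gamma^a=-\gamma$, and we write $\gamma^\circ$ and $\gamma^{a\circ}$ for the sets of linear forms that are non-negative on $\gamma$ and on $\gamma^a$ respectively.
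\item A \emph{step function} is a function $\theta:\R\to\Z$ that is locally constant outside a finite set. Its one-sided limits are denoted by $\theta(t^\pm)$.
\item The symbol $\chi$ denotes the Euler characteristic with compact supports, so that $\chi(\R^k)=(-1)^k$.
\end{enumerate}

\subsection{Euler calculus}

An integer-valued function on a real analytic manifold $X$ is \emph{constructible} if its level sets form a locally finite family of subanalytic sets. We write $\CF(X)$ for the set of these functions and $\CFc(X)$ for those with compact support. We use the following standard facts; see \cite{S91} or \cite[Sec.~9.7]{KS90}.
\begin{enumerate}[label=(E\arabic*)]
\item Sums, products and pullbacks by analytic maps of constructible functions are constructible. The elements of $\CFc(\R)$ are the compactly supported step functions.
\item The Euler integral $\int_X\cdot\dd\chi:\CFc(X)\to\Z$ is additive, and $\int_X\one_Z\dd\chi=\chi(Z)$ if $Z$ is locally closed, relatively compact and subanalytic. In particular a point has integral $1$, an interval $(c,d)$ has integral $-1$, and an interval $[c,d)$ has integral $0$.
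\item If $f:X\to Y$ is analytic and proper on the support of $\phi\in\CF(X)$, then the \emph{pushforward} $f_*\phi(y)=\int_{f^{-1}(y)}\phi\dd\chi$ is constructible. If $\phi$ has compact support, so does $f_*\phi$, and \emph{Fubini's theorem} holds: $\int_Yf_*\phi\dd\chi=\int_X\phi\dd\chi$.
\end{enumerate}

\subsection{\texorpdfstring{$\gamma$}{gamma}-constructible functions}

An open set $U\subseteq\V$ is \emph{$\gamma$-open} if $U+\gamma\subseteq U$. A difference $U\setminus U'$ of two $\gamma$-open sets is \emph{$\gamma$-locally closed}. We denote by $\CFg(\V)$ the group of those $\phi\in\CFc(\V)$ that are finite $\Z$-linear combinations of indicators of $\gamma$-locally closed sets. It contains every $\phi\in\CFc(\V)$ whose non-zero level sets are $\gamma$-locally closed, hence every compactly supported function that is $\gamma$-constructible in the sense of \cite[Def.~2.12]{L22}.

\begin{defi}
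A function $\phi$ on $\V$ is \emph{right-continuous along} $v\in\V$ if $s\mapsto\phi(x+sv)$ is right-continuous on $\R$ for every $x\in\V$.
\end{defi}

\noindent For a fixed $v$, these functions form a ring.

\begin{lem}\label{lem:lines}
Every $\phi\in\CFg(\V)$ is right-continuous along every $v\in\gamma^a$.
\end{lem}

\begin{proof}
Since $\one_{U\setminus U'}=\one_U(1-\one_{U'})$, it suffices to consider $\one_U$ with $U$ $\gamma$-open. The set $\{s\,;\,x+sv\in U\}$ is open, and it is stable under decreasing $s$ because $-v\in\gamma$. It is therefore $\emptyset$, $\R$ or a half-line $(-\infty,c)$, and its indicator is right-continuous.
\end{proof}

\begin{lem}\label{lem:zero}
If $\psi\in\CFc(\V)$ is right-continuous along some $v\ne0$, then $\int_\V\psi\dd\chi=0$.
\end{lem}

\begin{proof}
For each $x$, the function $s\mapsto\psi(x+sv)$ is a right-continuous step function with compact support. It is thus a finite combination of functions $\one_{[c,d)}$, and its Euler integral is zero. Hence the pushforward of $\psi$ by $\V\to\V/\R v$ vanishes, and Fubini's theorem gives the result.
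\end{proof}

As $\gamma^a$ contains a non-zero vector, the two lemmas give
\begin{equation}\label{eq:zero}
 \int_\V\phi\dd\chi=0\qquad\text{for all }\phi\in\CFg(\V).
\end{equation}

\section{Reconstruction formula}\label{sec:reconstruction}

Section~\ref{sec:results} defines the operators and deduces the theorem from one proposition, which is proved in Section~\ref{sec:proof}.

\subsection{Results}\label{sec:results}

\paragraph{Recovering the pushforwards.}
The \emph{Euler--Fourier transform} of $\phi\in\CFc(\V)$ is
\[
 \EF[\phi](\xi)=\int_\R e^{-it}\,\xi_*\phi(t)\dd t,\qquad \xi\in\V^*.
\]
For a function $h:\V^*\to\mathbb{C}$, and provided that the integrals and limits exist, put
\[
 I_\xi h(t)=\frac1{2\pi}\lim_{A\to+\infty}\int_{-A}^Ae^{ist}\,\frac{h(s\xi)}{|s|}\dd s\qquad(\xi\ne0),
\]
and, following \cite[Sec.~6.1]{L22},
\[
 \F'(h)(\xi,t)=
 \begin{cases}
 I_\xi h(t^+)&\text{if }\xi\in\gamma^{a\circ}\setminus\{0\},\\
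 I_\xi h(t^-)&\text{if }\xi\in\gamma^{\circ}\setminus\{0\},\\
 0&\text{otherwise.}
 \end{cases}
\]

\begin{prop}\label{prop:push}
If $\phi\in\CFg(\V)$, then $\F'(\EF[\phi])(\xi,t)$ exists and equals $\xi_*\phi(t)$ for every $(\xi,t)\in\V^*\times\R$.
\end{prop}

\paragraph{Recovering the function.}
Let $\PP\supset\V$ be the projective compactification of $\V$, and extend functions on $\V$ by zero to $\PP$. Let $\PP^*$ be the projective space of hyperplanes of $\PP$. For $\xi\ne0$, its point $[\xi:t]$ is the closure of $\{\xi=t\}$, and $[0:1]$ is the hyperplane at infinity.\footnote{Thus $[v:\lambda]$ lies on $[\xi:t]$ when $\xi(v)=\lambda t$. This is the identification used in the computations of \cite{L22}; the incidence relation displayed there has the opposite sign of $t$.} The \emph{dual Radon transform} of $G\in\CF(\PP^*)$ is
\[
 \Rad'(G)(x)=\int_{\{H\in\PP^*\,;\,x\in H\}}G\dd\chi,\qquad x\in\PP.
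\]

\begin{thm}[{\cite[Thm.~6.5]{L22}}]\label{thm:main}
For every $\phi\in\CFg(\V)$, the function $\F'(\EF[\phi])$ descends to a constructible function on $\PP^*$, and on all of $\PP$,
\[
 \Rad'\circ\F'(\EF[\phi])=(-1)^{n+1}\phi .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:push}, $\F'(\EF[\phi])$ descends to the function $G(H)=\int_{H\cap\V}\phi\dd\chi$. This is the pushforward to $\PP^*$ of the compactly supported constructible function $(y,H)\mapsto\phi(y)\one_{\{y\in H\}}$ on $\V\times\PP^*$, so it is constructible.

We now count as in \cite{S95}. Fix $x\in\PP$. Integrating $\phi(y)\one_{\{x,y\in H\}}$ over $\V\times\PP^*$ in the two possible orders gives
\[
 \Rad'(G)(x)=\int_\V\phi(y)\,\chi\big(\{H\,;\,x,y\in H\}\big)\dd\chi(y).
\]
If $y\ne x$, the hyperplanes through $x$ and $y$ form a copy of $\R\mathrm{P}^{n-2}$ (empty for $n=1$). If $y=x$, they form a copy of $\R\mathrm{P}^{n-1}=\R\mathrm{P}^{n-2}\sqcup\R^{n-1}$. Therefore
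\[
 \Rad'(G)(x)=\chi(\R\mathrm{P}^{n-2})\int_\V\phi\dd\chi+(-1)^{n-1}\phi(x),
\]
and the first term vanishes by \eqref{eq:zero}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:push}}\label{sec:proof}

\begin{lem}[Half-open slabs]\label{lem:slab}
Let $\phi\in\CFc(\V)$ be right-continuous along $v$, and let $\xi\in\V^*$. Then $\xi_*\phi$ is right-continuous if $\xi(v)>0$, and left-continuous if $\xi(v)<0$.
\end{lem}

\begin{proof}
Suppose that $\xi(v)>0$. Fix $t\in\R$, and choose $\varepsilon>0$ such that the step function $\theta=\xi_*\phi$ is constant on $(t,t+\varepsilon)$. The indicator of the slab $S=\{t\le\xi<t+\varepsilon\}$ is right-continuous along $v$, hence so is $\phi\one_S$. By Lemma~\ref{lem:zero} and Fubini's theorem for $\xi$,
\[
 0=\int_\V\phi\one_S\dd\chi=\int_{[t,t+\varepsilon)}\theta\dd\chi=\theta(t)-\theta(t^+).
\]
If $\xi(v)<0$, apply this to $-\xi$ and use $(-\xi)_*\phi(t)=\xi_*\phi(-t)$.
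\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:push}]
For $\xi=0$, both sides vanish by \eqref{eq:zero}. Let $\xi\ne0$, and put $\theta=\xi_*\phi$ and $h=\EF[\phi]$. For $s\ne0$ we have $(s\xi)_*\phi(t)=\theta(t/s)$, so that
\[
 \frac{h(s\xi)}{|s|}=\int_\R e^{-isu}\theta(u)\dd u .
\]
Outside a finite set, $\theta$ is a finite combination of functions $\one_{(c,d)}$. For each of them and each $t\in\R$, Dirichlet's integral $\int_0^{+\infty}\frac{\sin w}{w}\dd w=\frac\pi2$ gives
\[
 \frac1{2\pi}\int_{-A}^A\int_c^de^{is(t-u)}\dd u\dd s
 =\frac1\pi\int_{A(t-d)}^{A(t-c)}\frac{\sin w}{w}\dd w
 \ \xrightarrow[A\to+\infty]{}\ \frac{\sgn(t-c)-\sgn(t-d)}2 .
\]
Thus $I_\xi h$ exists everywhere and equals $\theta$ outside a finite set. In particular $I_\xi h(t^\pm)=\theta(t^\pm)$ for all $t$.

Since $\gamma^a$ has non-empty interior, $\xi$ does not vanish identically on it. We apply Lemmas~\ref{lem:lines} and~\ref{lem:slab} in each of the three cases defining $\F'$.
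\begin{enumerate}
\item If $\xi\in\gamma^{a\circ}$, then $\xi$ takes a positive value on $\gamma^a$, so $\theta(t)=\theta(t^+)$.
\item If $\xi\in\gamma^{\circ}$, then $\xi$ takes a negative value on $\gamma^a$, so $\theta(t)=\theta(t^-)$.
\item Otherwise $\xi$ takes both signs on $\gamma^a$. Then $\theta$ is continuous, integer-valued and compactly supported, so $\theta(t)=0$.
\end{enumerate}
In every case $\theta(t)=\F'(h)(\xi,t)$.
\end{proof}

\begin{rk}
The slab cannot be replaced by a passage to the limit under the Euler integral. For the indicator $\phi$ of the triangle $\{0<x<y<1\}$ and $\xi(x,y)=y$, we have $\phi(x,0^+)=\phi(x,0)$ for all $x$, yet $\xi_*\phi(0)=0$ and $\xi_*\phi(0^+)=-1$. Lemma~\ref{lem:slab} uses right-continuity at all points of the slab.
\end{rk}

\section{Index-theoretic formula}\label{sec:index}

Let $M$ be a compact real analytic manifold, $Z\subseteq M$ a locally closed subanalytic set, $f:M\to\V$ a continuous subanalytic map and $\xi\in\V^*$. Put
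\[
 g=\xi\circ f,\qquad E(t)=\chi(\{g\le t\}\cap Z)\quad\text{for }-\infty\le t\le+\infty .
\]
On $\R$, the function $E$ is constructible by (E3) applied to $M\times\R\to\R$. Since $g$ is bounded, $E$ is a step function, equal to $0$ near $-\infty$ and to $\chi(Z)$ near $+\infty$.

Let $-\infty\le a<b\le+\infty$, let $\kappa:\R\to\R$ be locally integrable, and let $\K$ be a primitive of $\kappa$, meaning that $\K(d)-\K(c)=\int_c^d\kappa(t)\dd t$ for all real $c,d$. If $b=+\infty$, we assume that $\kappa$ is integrable on $[0,+\infty)$ and write $\K(b)$ for the finite limit of $\K$ at $+\infty$. The \emph{sublevel-sets transform} with kernel $\kappa\one_{(a,b)}$ is
\[
 \mathrm{Sub}_{\kappa\one_{(a,b)}}[f_{|Z}](\xi)=\int_a^b\kappa(t)E(t)\dd t .
\]
The \emph{upper} and \emph{lower continuous Euler integrals} \cite{BG10,BB12} of a function $h:W\to\R$ are defined, whenever the right-hand sides make sense, by
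\begin{align*}
 \int_Wh\udc&=\int_0^{+\infty}\big(\chi(\{h>u\})-\chi(\{h\le-u\})\big)\dd u,\\
 \int_Wh\ldc&=\int_0^{+\infty}\big(\chi(\{h\ge u\})-\chi(\{h<-u\})\big)\dd u=-\int_W(-h)\udc .
\end{align*}

The next result is \cite[Thm.~8.3]{L22}, where $\K$ is also assumed to be subanalytic. It extends a formula of O.~Bobrowski and M.~Borman for the kernel $1$ \cite[Prop.~6.2]{BB12}. The rewriting and the change of variable in our proof are modelled on their computation of expected Euler integrals \cite[Sec.~4]{BB12}.

\begin{thm}\label{thm:index}
Let $W=\{a<g\le b\}\cap Z$, and read $\K(a)E(a)$ as $0$ if $a=-\infty$.
\begin{enumerate}
\item If $\K$ is strictly increasing on $(a,b)$, then
\[
 \mathrm{Sub}_{\kappa\one_{(a,b)}}[f_{|Z}](\xi)=\K(b)E(b)-\K(a)E(a)-\int_W\K(g)\udc .
\]
\item If $\K$ is strictly decreasing on $(a,b)$, the same formula holds with $\ldc$ in place of $\udc$.
\end{enumerate}
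\end{thm}

\begin{proof}
Assertion (ii) is assertion (i) for $-\kappa$ and $-\K$, so we prove (i). The function $\K$ is an increasing homeomorphism from $(a,b)$ onto an interval $(A,B)$, with $A\ge-\infty$ and $B=\K(b)$ finite. Let $h=\K\circ g_{|W}$. The sets $\{h\le u\}$ and $\{h>u\}$ have the form $g^{-1}(J)\cap Z$ with $J$ an interval, so they are locally closed and subanalytic. Put $N(u)=\chi(\{h\le u\})$. By additivity of $\chi$, we have $N(u)=0$ for $u\le A$, $N(u)=\chi(W)=E(b)-E(a)$ for $u\ge B$, and
\[
 N(\K(t))=E(t)-E(a)\qquad\text{for }a<t<b .
\]
In particular $N$ is a step function vanishing near $-\infty$. Since $\chi(\{h>u\})=\chi(W)-N(u)$,
\begin{align*}
 \int_Wh\udc
 &=\int_\R\big(\chi(W)\one_{\{u>0\}}-N(u)\big)\dd u
 =B\,\chi(W)-\int_A^BN(u)\dd u\\
 &=\K(b)\big(E(b)-E(a)\big)-\int_a^b\kappa(t)\big(E(t)-E(a)\big)\dd t .
\end{align*}
The last step is the substitution $u=\K(t)$; on each interval where $N$ is constant, it is the definition of a primitive. If $a=-\infty$, then $E(a)=0$ and this is the required formula. Otherwise the formula follows from $\int_a^b\kappa(t)\dd t=\K(b)-\K(a)$.
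\end{proof}

\end{document}
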